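\documentclass[10pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\USp}{\operatorname{USp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Gal}{\operatorname{Gal}}

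\title{Curves closer to the Weil bound than random matrices predict}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct curves of fixed genus $g$ over $\F_q$ whose number of points is within $O(q^{1/2-\delta})$ of either end of the Weil interval. The Katz--Sarnak model on the moduli space of curves suggests that $\delta$ cannot exceed $3/g$. For every prime $p$ we obtain $\delta\geq\frac15g^{-2/3}$, for infinitely many $g$ and all powers $q$ of $p$. With no restriction on the characteristic, we obtain $\delta=(6-o(1))/g$ for infinitely many $g$, and $\delta=1/(3\lceil g/2\rceil)$ for every $g$. The curves are specializations of Drinfeld modular curves and of Mumford curves with many automorphisms.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Let $N_q(g)$ be the largest number of rational points on a curve of genus $g$ over $\F_q$. Its value is known for $g=1$ by Deuring and for $g=2$ by Serre, and in both cases it stays at a bounded distance from the Weil bound $q+1+2g\sqrt q$. Serre asked whether this happens in every genus, see \cite[Section 4.3]{Ser}. From genus $3$ on, twists get in the way. The quadratic twist of a hyperelliptic curve changes the sign of the trace of Frobenius, but a general non-hyperelliptic curve has no such twist; see \cite{Lor} for the twists of plane quartics and \cite{Rit} for the effect on $N_q(3)$. From genus $4$ on, one also meets the Schottky problem.

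For arbitrary $g$, Bergstr\"om, Howe, Lorenzo Garc\'ia and Ritzenthaler \cite{BHLR} deduced from the equidistribution theorem of Katz and Sarnak \cite{KS} that the distance is $o(\sqrt q)$. In this paper we study how large a power of $q$ can be saved. We treat both ends of the Weil interval. If $M_q(g)$ is the smallest number of points, we put
$$
D_q(g)=\max\bigl\{\,q+1+2g\sqrt q-N_q(g),\ \ M_q(g)-(q+1-2g\sqrt q)\,\bigr\},
$$
and we look for exponents $\delta>0$ such that $D_q(g)\ll_g q^{1/2-\delta}$.

There is a natural guess for the best exponent. There are about $q^{3g-3}$ curves, and the matrices in $\USp_{2g}$ with trace at least $2g-q^{-\delta}$ form a set of Haar measure about $q^{-\delta g(2g+1)/2}$. So if the Frobenius classes behaved like random matrices, no curve would be left once
\begin{equation}\label{RMT}
\delta>\frac{6(g-1)}{g(2g+1)},\qquad\text{and in particular once }\delta\geq\frac3g .
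\end{equation}

We show that in each characteristic this guess has the wrong order of magnitude. For every prime $p$ there are infinitely many explicit genera $g$ such that
\begin{equation}\label{main}
D_q(g)\leq 2^{21}\,g\,q^{\frac12-\frac15g^{-2/3}}\qquad\text{for every power $q$ of $p$}
\end{equation}
(Theorem \ref{ThmDrinfeld}). The number $q$ need not be a square, and $\F_q$ need not have any proper subfield other than $\F_p$. The guess also fails over prime fields. For infinitely many $g$, the exponent $\delta=(6-o(1))/g$ is valid for all prime powers $q$ (Theorem \ref{ThmSix}). Finally, for every $g\geq2$ the exponent $\delta=1/(3\lceil g/2\rceil)$ is valid for all $q$ (Theorem \ref{ThmAll}).

These results do not answer Serre's question, which asks for $\delta=1/2$. Moreover, we improve on the order $1/g$ only in fixed characteristic and for special genera.

We work with high moments of the trace of Frobenius, an approach that Serre suggested to the authors of \cite{BHLR}. We estimate them with Deligne's theorem \cite{Del}, as in the effective equidistribution results of \cite{Kat} and \cite{Nie}. The gain comes from the choice of families. Their Jacobians have few distinct isogeny factors, each repeated many times, and a totally degenerate fibre guarantees that we are working with the right twist. Modular curves have been used to produce many points since Ihara \cite{Iha}, and Drinfeld modular curves since Manin and Vl\u{a}du\c{t} \cite{MV}. In those works $q$ is a fixed square, the genus grows, and the points are supersingular. Here the modular curve is fixed and the place of reduction varies.

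\subsection{Outline}
In Section \ref{Families} we introduce split families of curves and compute the moments of their traces. Section \ref{Method} contains the general method, which turns a split family with small monodromy into a bound for $D_q(g)$. We apply it to Drinfeld modular curves in Section \ref{SecDrinfeld}. In Section \ref{SecMumford} we attach a split family to every torsion-free normal subgroup of finite index in $\PGL_2(\Z)$, and we reach the exponent $(6-o(1))/g$. Section \ref{SecAll} deals with arbitrary genus. A table at the end collects some exponents in small genus.

\subsection{Notation}
The letter $q$ always denotes a power of a prime $p$. Curves of genus $g$ are smooth, projective and geometrically connected. We fix a prime $\ell\neq p$ and an isomorphism $\Ql\simeq\C$, and we use the positive root $\sqrt q$ to define half Tate twists. Frobenius means geometric Frobenius. Cohomology groups and Euler characteristics $\chi$ are taken after extending scalars to an algebraic closure. We write $S_n$, $A_n$ and $V_4$ for the symmetric, alternating and Klein four groups, and $\rho^H$ for the vectors in a representation $\rho$ that are fixed by a group $H$.

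\section{Split families of curves}\label{Families}

Let $U$ be a smooth, affine, geometrically connected curve over $\F_q$, with smooth compactification $\overline U$. Let $f\colon X\to U$ be a smooth projective family of curves of genus $g\geq1$. The sheaf $V=R^1f_*\Ql$ is lisse of rank $2g$ and pure of weight $1$. We view it as a representation of the fundamental group of $U$. Its restriction to the geometric fundamental group $\Pi$ is semisimple \cite[3.4.1]{Del}.

\begin{definition}\label{split}
The family is \emph{split} if there is an $\F_q$-rational point $x\in\overline U\setminus U$ at which the Jacobian of the generic fibre has split toric reduction.

It has \emph{size at most $s$} if there is an isomorphism of $\Pi$-modules $V\simeq\bigoplus_i W_i^{\oplus e_i}$, where $W_i$ has dimension $2n_i$ and carries a $\Pi$-invariant symplectic form, and
$$
\sum_i n_i(2n_i+1)\leq s .
$$

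It has \emph{conductor at most $B$}, where $B\geq 1$, if $\dim H^1_c(U,V^{\otimes j})\leq B\,(2g)^j$ for all $j\geq0$.
\end{definition}

Notice that the multiplicities $e_i$ do not contribute to the size.

\begin{remark}\label{conductor}
Let $\lambda_z$ be the largest slope of $V$ at a geometric point $z$ of $\overline U\setminus U$. The slopes of $V^{\otimes j}$ at $z$ are at most $\lambda_z$, and $\dim H^2_c(U,V^{\otimes j})\leq(2g)^j$. By the Grothendieck--Ogg--Shafarevich formula \cite[Chapters 1 and 2]{Kat}, the conductor is at most $1-\chi(U)+\sum_z\lambda_z$. If $V$ is tame, it is at most $1-\chi(U)$. The three properties in Definition \ref{split} are preserved when $\F_q$ is replaced by a finite extension.
\end{remark}

We will use two standard consequences of split toric reduction \cite[Expos\'e IX]{SGA7}. At $x$, the Tate module is an extension of $\Z_\ell^g$ by $\Z_\ell(1)^g$, and the monodromy pairing is non-degenerate. Hence:
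\begin{itemize}
\item[(a)] a lift of Frobenius to the decomposition group at $x$ acts on $V$ with eigenvalues $1$ and $q$;
\item[(b)] the inertia group at $x$ acts tamely, and it contains an element $\gamma$ such that $\ker(\gamma-1)=\operatorname{im}(\gamma-1)$ on $V$.
\end{itemize}

\begin{lemma}\label{ranktwo}
Let $W$ be a two-dimensional direct summand of the $\Pi$-module $V$ of a split family. Then $W$ is irreducible. If $W$ is self-dual, then it is symplectic.
\end{lemma}

\begin{proof}
Property (b) passes to direct summands, so $\gamma$ acts on $W$ as a non-trivial unipotent matrix. Since $W$ is semisimple, it is irreducible. An irreducible self-dual representation is orthogonal or symplectic, and $\operatorname{O}_2$ has no non-trivial unipotent element.
\end{proof}

The Zariski closure of the image of $\Pi$ in $\GL(V)\simeq\GL_{2g}(\C)$ is reductive, possibly disconnected. Let $K_0$ be a maximal compact subgroup of it, with Haar probability measure $\mu$. For $y\in U(\F_q)$ we put
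$$
a_y=\frac{q+1-\#X_y(\F_q)}{\sqrt q}\in[-2g,2g].
$$
In an arbitrary family, the Frobenius classes may lie in a coset of $K_0$ that stays far from the identity, and twisting the family can change this coset. The next lemma shows that this problem does not arise for split families.

\begin{lemma}\label{moments}
For a split family of conductor at most $B$ and every $j\geq0$,
$$
\Bigl|\sum_{y\in U(\F_q)}a_y^j-q\int_{K_0}\tr^j\,d\mu\Bigr|\leq B(2g)^j\sqrt q .
$$
The integral vanishes when $j$ is odd.
\end{lemma}

\begin{proof}
The sheaf $W=V(1/2)^{\otimes j}$ is pure of weight $0$, and its trace at $y$ is $a_y^j$. We apply the Grothendieck--Lefschetz formula. The group $H^0_c$ vanishes because $U$ is affine. By \cite[3.3.1]{Del}, the group $H^1_c$ contributes at most $B(2g)^j\sqrt q$ in absolute value. By semisimplicity $H^2_c(U,W)=W^{\Pi}(-1)$, and $\dim W^\Pi=\int_{K_0}\tr^j\,d\mu$.

It remains to find the eigenvalues of Frobenius on $W^\Pi$. They have absolute value $1$ by purity. Since $x$ is rational, we may compute them with a lift of Frobenius to the decomposition group at $x$. By (a), each of them is a product of $j$ factors $q^{\pm1/2}$. So they are all equal to $1$, and if $j$ is odd there are none.
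\end{proof}

\section{The method}\label{Method}

\subsection{The general method}
All our bounds are obtained in three steps.
\begin{itemize}
\item Step 1: Construct a split family of genus $g$ and bound its conductor.
\item Step 2: Bound its size, using automorphisms or Hecke operators.
\item Step 3: Apply the following theorem.
\end{itemize}

\begin{theorem}\label{general}
Suppose that there is a split family of genus $g$ over $\F_q$, of size at most $s$ and conductor at most $B$. Then
$$
D_q(g)\leq 2^{20}\,(2B)^{2/s}\,g\,q^{\frac12-\frac1s}.
$$
\end{theorem}

Only an upper bound for the monodromy group is required. We never have to determine the group itself.

\subsection{Some volume estimates}
Under the hypothesis of the theorem, we may choose a basis of $V$ such that $K_0$ is contained in the group $K=\prod_i\USp_{2n_i}$, embedded in $\operatorname{U}_{2g}$ with multiplicities $e_i$. We have $3\leq\dim K\leq s$. Let $\|\cdot\|$ be the Hilbert--Schmidt norm divided by $\sqrt{8g}$. For $\xi\in K$ we put
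$$
u(\xi)=\frac{2g-\tr\xi}{4g}=\|\xi-1\|^2\in[0,1],
$$
and we define
$$
F(v)=\mu\{\xi\in K_0:u(\xi)\leq v\},\qquad I_k=\int_{K_0}(1-u)^k\,d\mu .
$$

\begin{lemma}\label{doubling}
For all $v,w>0$ we have $F(w)\leq\bigl(1+2\pi\sqrt{w/v}\bigr)^sF(v)$. In particular, $F(v)\geq(\sqrt v/8)^s$ for $0<v\leq1$.
\end{lemma}

\begin{proof}
Every $\xi\in K$ lies in a maximal torus. So $\xi=\exp Y$ for some $Y$ in the Lie algebra of $K$ with eigenvalues in $i[-\pi,\pi]$, and then $\|Y\|\leq\frac\pi2\|\xi-1\|$. Hence the set $\{u\leq w\}$ is contained in the image under $\exp$ of a Euclidean ball of radius $\frac\pi2\sqrt w$ and dimension at most $s$. This ball is covered by at most $(1+2\pi\sqrt{w/v})^s$ balls of radius $\frac12\sqrt v$.

The map $\exp$ does not increase distances between skew-Hermitian matrices, so the images of the small balls have diameter at most $\sqrt v$. If one of these images contains an element $\eta\in K_0$, then its intersection with $K_0$ lies in $\eta\cdot\{u\leq v\}$, and has measure at most $F(v)$. This proves the first inequality. For the second, take $w=1$ and use $\sqrt v+2\pi\leq8$.
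\end{proof}

\begin{lemma}\label{ratio}
Let $k\geq2s$ be an integer and let $v=s/k$. Then
$$
I_{2k}\geq(\sqrt v/128)^s\qquad\text{and}\qquad I_{2k}\geq256^{-s}I_k .
$$
\end{lemma}

\begin{proof}
Since $v\leq\frac12$, we have $(1-v)^{1/v}\geq\frac14$. Therefore
$$
I_{2k}\geq(1-v)^{2k}F(v)\geq16^{-s}F(v),
$$
and the first inequality follows from Lemma \ref{doubling}. On the set where $jv\leq u\leq(j+1)v$ we have $(1-u)^k\leq e^{-js}$. Using Lemma \ref{doubling} again, together with $s\geq1$ and $\sqrt{j+1}\leq1+j/2$, we get
$$
I_k\leq\sum_{j\geq0}e^{-js}F\bigl((j+1)v\bigr)\leq F(v)\Bigl(\sum_{j\geq0}e^{-j}(1+2\pi+\pi j)\Bigr)^s\leq16^sF(v).
$$
This gives the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Put $v_0=2^{14}(2B)^{2/s}q^{-1/s}$. We will prove that $D_q(g)\leq56\,g\,v_0\sqrt q$, which is enough. If $v_0>\frac14$, this follows from the Weil bounds, because curves of every genus exist over $\F_q$. So assume that $v_0\leq\frac14$. Let $k=\lfloor s/v_0\rfloor$ and $v=s/k$, so that $v_0\leq v\leq2v_0\leq\frac12$. By Lemma \ref{ratio},
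\begin{equation}\label{large}
I_k\geq I_{2k}\geq(\sqrt{v_0}/128)^s=2B/\sqrt q .
\end{equation}

Fix a sign $\varepsilon=\pm1$, and put
$$
u_y=\frac{2g-\varepsilon a_y}{4g}\in[0,1],\qquad T_m=\sum_{y\in U(\F_q)}(1-u_y)^m .
$$
Expanding $(2g+\varepsilon a_y)^m$ by the binomial theorem and applying Lemma \ref{moments}, we find that $|T_m-qI_m|\leq B\sqrt q$ for all $m$. The main term does not depend on $\varepsilon$, because the odd moments vanish. By \eqref{large}, we have $T_{2k}\geq\frac12qI_{2k}>0$ and $T_k\leq\frac32qI_k$. In particular $U(\F_q)$ is not empty, and
$$
\max_y\,(1-u_y)^k\geq\frac{T_{2k}}{T_k}\geq\frac{256^{-s}}3\geq e^{-7s}.
$$
So some $y$ has $u_y\leq7s/k\leq14v_0$, that is, $\varepsilon a_y\geq2g-56\,g\,v_0$. The choice $\varepsilon=-1$ gives a curve with many points, and the choice $\varepsilon=1$ gives a curve with few points.
\end{proof}

\section{Drinfeld modular curves}\label{SecDrinfeld}

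\begin{theorem}\label{ThmDrinfeld}
Let $r$ be a prime power, let $d\geq2$ be an integer, and put
$$
N=r^d,\qquad g=1+\frac{(N^2-1)(N-r-1)}{r^2-1}.
$$
Then for every power $q$ of $r$ we have $D_q(g)\leq2^{21}\,g\,q^{1/2-\delta}$, where
$$
\delta=\frac{N-1}{6g}\geq\frac{(r^2-1)^{1/3}}{6\,g^{2/3}}\geq\frac1{5\,g^{2/3}} .
$$
\end{theorem}

Taking $r=p$ gives \eqref{main}. We first recall the facts about Drinfeld modular curves that we need.

Let $A=\F_r[T]$ and $E=\F_r(T)$, and let $\n$ be a prime of $A$ of degree $d$. Let $E^+$ be the ray class field of $E$ of conductor $\n$ in which the place $\infty$ splits completely. Its Galois group is $(A/\n)^*/\F_r^*$, and its field of constants is $\F_r$. Let $U$ be the spectrum of the integral closure of $A[1/\n]$ in $E^+$. It is a tame \'etale cover of the complement of $\n$ in the affine line, so
\begin{equation}\label{euler}
-\chi(U)=(d-1)\,\frac{N-1}{r-1}.
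\end{equation}
Let $X$ be the compactified moduli scheme over $A[1/\n]$ of Drinfeld $A$-modules of rank $2$ with full level $\n$ structure.

\begin{itemize}
\item[(D1)] The structure morphism of $X$ factors through a smooth projective family $X\to U$ of geometrically connected curves, whose genus is the number $g$ in the theorem. The group $G=\SL_2(A/\n)$ acts on $X$ over $U$. See \cite{Dri} and \cite{Gek}.

\item[(D2)] At a place of $E^+$ above $\infty$, the generic fibre is a Mumford curve over $\F_r((1/T))$, and its Jacobian has split toric reduction. The quotient of the generic fibre by $G$ is the modular curve of $\SL_2(A)$. Its genus is the first Betti number of the quotient of the Bruhat--Tits tree by $\SL_2(A)$, which is $0$. See \cite{GR} and \cite[II.1.6]{Tre}.

\item[(D3)] The first cohomology group of $X\otimes_{A[1/\n]}\overline E$ is a direct sum of irreducible two-dimensional Galois representations $\sigma_\pi$. Here $\pi$ runs, with multiplicities, over the cuspidal automorphic representations of $\GL_2$ over $E$ that are Steinberg at $\infty$ and have a non-zero vector fixed by the principal congruence subgroup of level $\n$. Up to duality and a Tate twist, $\sigma_\pi$ is the Langlands parameter of $\pi$. This is Drinfeld's reciprocity law \cite{Dri}. The parameter is compatible with the local correspondence at every place \cite[Chapitre VII]{Laf}.
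\end{itemize}

\begin{proposition}\label{sizeD}
The family $X\to U$ is split over $\F_r$. It has conductor at most $N^2$ and size at most $6g/(N-1)$.
\end{proposition}

\begin{proof}
The places of $E^+$ above $\infty$ are rational over $\F_r$, so the family is split by (D2).

The representation in (D3) is induced from the sheaf $V$ of the family. So $V$ is a direct summand of a sum of restrictions of representations $\sigma_\pi$. The component $\pi_\n$ has depth zero, and hence $\sigma_\pi$ is tame at $\n$ \cite{BH}. Since $\pi_\infty$ is Steinberg, the inertia group at $\infty$ acts on $\sigma_\pi$ non-trivially and through unipotent matrices. Thus $V$ is tame. By Remark \ref{conductor} and \eqref{euler}, the conductor is at most $Nd\leq N^2$.

The restriction of $\sigma_\pi$ to $\Pi$ is semisimple, since $\Pi$ is normal in the fundamental group of $\operatorname{Spec}A[1/\n]$. Its image contains a non-trivial unipotent matrix, so the restriction is irreducible. The central character of $\pi$ is trivial at $\infty$ and on the units congruent to $1$ modulo $\n$. By class field theory it factors through $\Gal(E^+/E)$. Therefore $\det\sigma_\pi$ is trivial on $\Pi$, and the restriction is symplectic. We conclude that
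$$
V\simeq\bigoplus_{i=1}^{c}W_i\otimes R_i,\qquad R_i=\operatorname{Hom}_\Pi(W_i,V)\neq0,
$$
where the $W_i$ are pairwise non-isomorphic, irreducible, symplectic $\Pi$-modules of dimension $2$. In particular, $\sum_i\dim R_i=g$.

The action of $G$ commutes with that of $\Pi$, so each $R_i$ is a representation of $G\simeq\SL_2(\F_N)$. By (D2) we have $V^G=0$, so $R_i$ has no trivial constituent. Every non-trivial irreducible representation of $\SL_2(\F_N)$ has dimension at least $(N-1)/2$. Hence $c\leq2g/(N-1)$, and the size is at most $3c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmDrinfeld}]
We extend scalars from $\F_r$ to $\F_q$ and apply Theorem \ref{general} with $s=6g/(N-1)$ and $B=N^2$. Since $N\geq r^2$, we have $(N-r-1)/(r^2-1)\geq\frac13$, and so $s\geq2(N+1)$. As $N\geq4$, it follows that
$$
(2B)^{2/s}\leq(2N^2)^{1/(N+1)}\leq2 .
$$
This proves the bound for $D_q(g)$. Next, $(N+1)(N-r-1)\leq(N-1)^2-4$, and therefore
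$$
(r^2-1)g\leq(N-1)^3-4(N-1)+r^2-1\leq(N-1)^3 .
$$
This gives the first lower bound for $\delta$. The second follows from $3^{1/3}/6>1/5$.
\end{proof}

The constant in Theorem \ref{ThmDrinfeld} is absolute, so the genus may grow with $q$.

\begin{corollary}
Fix a prime $p$ and let $q=p^n$ with $n\to\infty$. Let $g$ vary among the genera of Theorem \ref{ThmDrinfeld} for $r=p$, with $g=o(n^{3/2})$. Then
$$
N_q(g)=q+1+(2-o(1))\,g\sqrt q\qquad\text{and}\qquad M_q(g)=q+1-(2-o(1))\,g\sqrt q .
$$
\end{corollary}

\begin{proof}
By \eqref{main} we have $D_q(g)/(g\sqrt q)\leq2^{21}p^{-n/(5g^{2/3})}$, which tends to $0$.
\end{proof}

\section{Mumford curves and the group $\PGL_2(\Z)$}\label{SecMumford}

We now construct split families that exist in every characteristic. They come from the amalgam
$$
\Gamma=S_3*_{\langle\sigma\rangle}V_4\simeq\PGL_2(\Z),
$$
where $\sigma$ has order $2$. This group appears in Herrlich's work \cite{Her} on Mumford curves with $12(g-1)$ automorphisms. Its Euler characteristic is $\frac16+\frac14-\frac12=-\frac1{12}$, so a torsion-free subgroup of index $i$ is free of rank $1+i/12$.

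Let $\kappa$ be any field and let $L=\kappa((t))$. We let $S_3$ act on $\mathbb{P}^1_L$ through $\sigma(z)=1-z$ and $z\mapsto1/z$. The transformation
$$
\beta(z)=\frac{z+t^{-1}}{2z-1}
$$
is an involution, different from $\sigma$, that commutes with $\sigma$. This is also true in characteristic $2$. Identifying $V_4$ with $\langle\sigma,\beta\rangle$, we obtain a homomorphism $\Gamma\to\PGL_2(L)$.

\begin{lemma}\label{pingpong}
This homomorphism is injective, and it sends every element of infinite order to a hyperbolic transformation.
\end{lemma}

\begin{proof}
We work over a completed algebraic closure of $L$. Let
$$
\Omega=\{|z|>1\}\cup\{\infty\},\qquad \Omega'=\{|z|\geq|t|^{-1}\}\cup\{\infty\}.
$$
An element of $S_3\setminus\langle\sigma\rangle$ sends $\Omega$ to the residue disc of $0$ or of $1$, hence into $\{|z|\leq1\}$. Both $\beta$ and $\sigma\beta$ send $\{|z|\leq1\}$ into $\Omega'$.

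An element of infinite order in $\Gamma$ is conjugate to a word $b_1c_1\cdots b_mc_m$ with $m\geq1$, $b_i\in V_4\setminus\langle\sigma\rangle$ and $c_i\in S_3\setminus\langle\sigma\rangle$. Such a word sends $\Omega$ into $\Omega'$. In the coordinate $1/z$, it maps the open unit disc into the closed disc of radius $|t|$. So it has a fixed point whose multiplier has absolute value less than $1$, and it is hyperbolic. An element of finite order is conjugate into $S_3$ or $V_4$, and these groups act faithfully.
\end{proof}

\begin{proposition}\label{families}
Let $\Delta$ be a torsion-free normal subgroup of finite index in $\Gamma$, and let $G=\Gamma/\Delta$. There is a constant $B$, depending only on $\Delta$, with the following property. Over every finite field there is a split family $X\to U$ of genus $1+|G|/12$, with an action of $G$ over $U$, such that:
\begin{itemize}
\item[(i)] as a representation of $G$, the space $V$ is isomorphic to two copies of $H^1(\Delta,\C)$;
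\item[(ii)] for every subgroup $H\subseteq G$ with $V^H\neq0$, the quotient $X/H\to U$ is a split family with sheaf $V^H$ and conductor at most $B$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\kappa$ be $\Q$ or $\F_p$. By Lemma \ref{pingpong}, the group $\Delta$ is a Schottky group in $\PGL_2(L)$. By \cite{Mum}, it uniformizes a curve over $L$ of genus $1+|G|/12$, whose stable model over $\kappa[[t]]$ has split degenerate special fibre. This means that the normalized components are projective lines over $\kappa$, and that the nodes and their branches are rational. The group $G$ acts on the curve, hence on its stable model. The first homology group of the dual graph is $G$-equivariantly isomorphic to the abelianization of $\Delta$.

The functor of stable curves with an action of $G$ is locally of finite presentation. By the approximation theorem \cite{Art}, there is a stable curve with an action of $G$ over the henselization of $\kappa[t]_{(t)}$ that agrees with ours modulo any prescribed power of $t$. If the exponent exceeds the thickness of every node, then its generic fibre is smooth. This curve descends to a connected affine \'etale neighbourhood $U^+$ of the origin, with a rational point $x$ above the origin. Since $x$ is rational, $U^+$ is geometrically connected.

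Put $U=U^+\setminus\{x\}$. After shrinking $U^+$, the family $X$ and all its quotients $X/H$ are smooth over $U$, and the sheaf of $X/H$ is $V^H$. The Jacobian of $X$ has split toric reduction at $x$, and so do its isogeny factors. As a $G$-module, $V$ is an extension of the homology of the dual graph by its cohomology. These two representations are dual and rational, hence isomorphic. This gives (i).

For $\kappa=\F_p$, this proves the proposition over all fields of characteristic $p$, by Remark \ref{conductor}, with a constant that may depend on $p$. To remove this dependence, take $\kappa=\Q$. There is an integer $P$, divisible by $\ell$ and by $|G|$, such that the whole construction extends over $\Z[1/P]$. We may assume that $U$ is the complement of an \'etale divisor in a smooth projective curve over $\Z[1/P]$ with geometrically connected fibres. We may also assume that the fibre at $x$ stays split degenerate, with the same dual graph and the same action of $G$. The sheaf $V$ is tame along the boundary, because the base has generic characteristic $0$ \cite[Expos\'e XIII]{SGA1}. Hence the reductions modulo the primes $p\nmid P$ have conductor at most $1-\chi(U)$, which does not depend on $p$. Only finitely many primes remain.
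\end{proof}

Let $h(\rho)$ be the multiplicity in $H^1(\Delta,\C)$ of an irreducible representation $\rho$ of $G$. The quotient by $\Delta$ of the Bass--Serre tree of $\Gamma$ is a connected graph with edge set $G/\langle\sigma\rangle$ and vertex set $G/S_3\sqcup G/V_4$. Its chain complex shows that $h(1)=0$, and that
\begin{equation}\label{h}
h(\rho)=\dim\rho^{\langle\sigma\rangle}-\dim\rho^{S_3}-\dim\rho^{V_4}\qquad(\rho\neq1).
\end{equation}

\begin{lemma}\label{sizeG}
If all irreducible representations of $G$ are orthogonal, then the family $X\to U$ of Proposition \ref{families} has size at most $\sum_\rho h(\rho)(2h(\rho)+1)$.
\end{lemma}

\begin{proof}
Write $V=\bigoplus_\rho\rho\otimes W_\rho$, where $W_\rho$ is a $\Pi$-module of dimension $2h(\rho)$. The cup product is alternating and invariant under $G\times\Pi$. Since every $\rho$ is self-dual, distinct summands are orthogonal to each other. On $\rho\otimes W_\rho$, the cup product is the tensor product of the invariant symmetric form on $\rho$ and a $\Pi$-invariant form on $W_\rho$. The latter must be symplectic.
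\end{proof}

\begin{theorem}\label{ThmSix}
Let $m\geq7$ be a prime with $m\equiv3\pmod4$, and let $g=1+(m^3-m)/12$. Then for all prime powers $q$,
$$
D_q(g)\ll_g q^{\frac12-\delta},\qquad\delta=\frac{m-1}{m+31}\cdot\frac6g .
$$
In particular, $\delta>3/g$ when $m\geq43$.
\end{theorem}

\begin{proof}
Since $-1$ is not a square modulo $m$, reduction modulo $m$ maps $\PGL_2(\Z)$ onto $G=\PGL_2(\F_m)$. It is injective on $S_3$ and on $V_4$, so its kernel $\Delta$ is torsion-free. Thus Proposition \ref{families} gives split families of genus $g$.

We use the character table of $G$. There are two characters of degree $1$, two of degree $m$, $(m-3)/2$ of degree $m+1$ and $(m-1)/2$ of degree $m-1$. They all have absolute value at most $2$ on the elements of order $2$ or $3$. The degrees add up to $m^2+1$, which is the number of solutions of $\xi^2=1$ in $G$. By the Frobenius--Schur formula, all irreducible representations are orthogonal.

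Let $\psi$ be the character of $\rho\neq1$, and let $\omega\in S_3$ have order $3$. Then \eqref{h} reads
\begin{equation}\label{hchar}
h(\rho)=\frac{\psi(1)}{12}-\frac{\psi(\omega)}3-\frac{\psi(\sigma)+\psi(\beta)+\psi(\sigma\beta)}4\leq\frac{\dim\rho}{12}+\frac{13}6 .
\end{equation}
The element $\sigma$ has determinant $-1$ in $\PGL_2(\Z)$, because $\PSL_2(\Z)$ has no subgroup $S_3$. So the non-trivial character of degree $1$ has no vector fixed by $\sigma$, and its multiplicity is $0$ by \eqref{h}. Hence $h(\rho)>0$ implies $\dim\rho\geq m-1$. Since $\sum_\rho h(\rho)\dim\rho=g$, Lemma \ref{sizeG} bounds the size by
$$
\sum_\rho h(\rho)\Bigl(\frac{\dim\rho}6+\frac{16}3\Bigr)\leq\frac g6+\frac{16\,g}{3(m-1)}=\frac1\delta .
$$
We conclude with Theorem \ref{general}.
\end{proof}

\begin{example}\label{small}
For small moduli we can compute the multiplicities from \eqref{hchar}.

Modulo $3$ we get $G=S_4$ and $g=3$, with a single representation of dimension $3$ and size at most $3$. This is the symmetry group of the plane quartics $x^4+y^4+z^4+a(x^2y^2+y^2z^2+z^2x^2)=0$, case VIII in \cite{Lor}, which break into four rational lines at $a=-2$.

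Modulo $5$ we get $G=A_5$ and $g=6$. The two representations of dimension $3$ occur once each, so the size is at most $6$.

Modulo $7$ we get $G=\PGL_2(\F_7)$ and $g=29$. Three representations occur, of dimensions $6$, $7$ and $8$, with $h=1$, $1$ and $2$. The size is at most $16$.
\end{example}

\begin{remark}
The constant $6$ cannot be improved through Lemma \ref{sizeG}. By the Cauchy--Schwarz inequality, $g^2\leq|G|\sum_\rho h(\rho)^2$, so the bound in the lemma exceeds $2g^2/|G|>g/6$. In Section \ref{SecDrinfeld} we do better because the Hecke operators break the spaces $W_\rho$ into pieces of dimension $2$.
\end{remark}

\section{Curves of arbitrary genus}\label{SecAll}

\begin{theorem}\label{ThmAll}
For every $g\geq2$ and all prime powers $q$,
$$
D_q(g)\ll_g q^{\frac12-\frac1{3\lceil g/2\rceil}} .
$$
\end{theorem}

\begin{proof}
Let $\Delta_0$ be the commutator subgroup of $\PSL_2(\Z)$. It is free of rank $2$ and normal of index $12$ in $\Gamma$, and it uniformizes the once-punctured hexagonal torus. The group $\Gamma/\Delta_0$ acts on the abelianization of $\Delta_0$ as the full symmetry group of the hexagonal lattice. In particular, this action is absolutely irreducible and contains $-1$.

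Put $n=g-1$. Let $\Delta$ be the kernel of the natural map $\Delta_0\to Q=(\Z/n\Z)^2$, and let $X\to U$ be the family that Proposition \ref{families} attaches to $\Delta$. We decompose $V=\bigoplus_\psi V_\psi$ according to the characters $\psi$ of the normal subgroup $Q$ of $G$. The group $G$ permutes the summands through isomorphisms of $\Pi$-modules.

For $\psi\neq1$ we have $\dim H^1(\Delta_0,\psi)=1$, so $\dim V_\psi=2$. An element of $G$ that acts as $-1$ on $Q$ gives $V_\psi\simeq V_{\psi^{-1}}$, and the cup product puts these two spaces in duality. By Lemma \ref{ranktwo}, the module $V_\psi$ is symplectic.

For $\psi=1$, the space $V_1$ consists of two copies of the two-dimensional representation of $\Gamma/\Delta_0$ described above. Hence $V_1\simeq W^{\oplus2}$ for a $\Pi$-module $W$ of dimension $2$. Since $V_1$ is self-dual, Lemma \ref{ranktwo} shows that $W$ is irreducible, self-dual and symplectic.

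Now choose $H\subseteq Q$ with $Q/H$ cyclic of order $n$. The sheaf of $X/H$ is
$$
V^H=W^{\oplus2}\oplus\bigoplus_{\psi\neq1,\ \psi|_H=1}V_\psi ,
$$
so $X/H$ has genus $n+1=g$. The non-trivial characters of $Q/H$ fall into $\lfloor n/2\rfloor$ classes under inversion. Therefore the size of $X/H$ is at most $3(1+\lfloor n/2\rfloor)=3\lceil g/2\rceil$. Theorem \ref{general} finishes the proof.
\end{proof}

\begin{remark}\label{hexagonal}
Suppose that $n=g-1$ is the norm of an ideal of $\Z[e^{2\pi i/3}]$. Then we can choose $H$ of index $n$ and stable under the rotations of order $6$. The same proof bounds the size by $3(1+c)$, where $c$ is the number of orbits of the rotation group on the non-trivial characters of $Q/H$. For $n=9$ we have $c=2$. If $n$ is a prime congruent to $1$ modulo $3$, then $c=(n-1)/6$, and we get $\delta=2/(g+4)$.
\end{remark}

\section*{Tables}

\begin{table}[H]
\caption{Some bounds $D_q(g)\ll q^{1/2-1/s}$ that hold for all prime powers $q$.}
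\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$g$ & Family & $s$ & $D_q(g)\ll$ \\
\hline
$6$ & Example \ref{small}, modulo $5$ & $6$ & $q^{1/3}$ \\
\hline
$8$ & Remark \ref{hexagonal}, $n=7$ & $6$ & $q^{1/3}$ \\
\hline
$10$ & Remark \ref{hexagonal}, $n=9$ & $9$ & $q^{7/18}$ \\
\hline
$14$ & Remark \ref{hexagonal}, $n=13$ & $9$ & $q^{7/18}$ \\
\hline
$20$ & Remark \ref{hexagonal}, $n=19$ & $12$ & $q^{5/12}$ \\
\hline
$29$ & Example \ref{small}, modulo $7$ & $16$ & $q^{7/16}$ \\
\hline
\end{tabular}
\end{center}
\end{table}

\end{document}
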